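\documentclass[11pt,reqno,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{proposition*}{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\En}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\X}{\mathcal X}
\newcommand{\e}{\mathbf e}
\newcommand{\dd}{\mathrm d}
\newcommand{\px}{\partial_x}
\newcommand{\wto}{\rightharpoonup}

\begin{document}
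\title{On uniqueness of the invariant measure and exponential mixing for the stochastic Landau-Lifschitz-Gilbert equation in 1D}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the stochastic Landau-Lifschitz-Gilbert equation on a bounded interval, driven by one three dimensional Brownian motion through the term $h(x)\,u\times\circ\,\dd W$. An ergodic invariant measure is known to exist, but uniqueness was known only for constant $h$ and small anisotropy. We prove uniqueness, a spectral gap in a Wasserstein distance and exponential convergence in $H^1$ for every smooth $h$ which is not obtained by repeatedly reflecting a function defined on a shorter interval. There is no restriction on the size of the noise, of the anisotropic energy or of the domain, and $h$ may be supported in an arbitrarily small subinterval. The same conclusions hold for an open and dense set of $h\in H^1$. The condition on the symmetries of $h$ cannot be dropped: the spectral gap fails for constant $h$ and weak damping.
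\end{abstract}

\section{Introduction}
The magnetization of a ferromagnetic wire $D=(0,L)$ below the Curie temperature is described by a map $u$ with values in the unit sphere $\Sp\subset\R^3$. It precesses around an effective field and relaxes towards it. Following Brown \cite{Brown}, thermal effects are modelled by a random perturbation of this field. This leads to the stochastic Landau-Lifschitz-Gilbert (LLG) equation
\begin{equation}\label{LLG}
\dd u=\big[\lambda_1u\times\mathcal H(u)-\lambda_2u\times(u\times\mathcal H(u))\big]\dd t+h\,u\times\circ\,\dd W,\qquad \px u|_{\partial D}=0,\qquad |u|=1 .
\end{equation}
Here $\lambda_1\in\R$, $\lambda_2>0$, $W$ is an $\R^3$-valued Brownian motion and $h\in H^1(D;\R)$. The effective field is
\[
\mathcal H(u)=\px^2u-g'(u),\qquad g'(u)=Au+b,
\]
with $A\in\R^{3\times3}$ and $b\in\R^3$. The anisotropy comes from an energy when $A$ is symmetric. In that case $\mathcal H$ is minus the gradient of
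\begin{equation}\label{energy}
\En(u)=\int_D\Big[\frac12|\px u|^2+G(u)\Big]\dd x,\qquad G(u)=\frac12Au\cdot u+b\cdot u .
\end{equation}

Well-posedness in one dimension was studied by Brze\'zniak, Goldys, Jegaraj \cite{BGJ} and by Gussetti, Hocquet \cite{GHoc}. Our starting point is the work of Gussetti \cite{G}, who proves that \eqref{LLG} has an ergodic invariant measure on $H^1(D;\Sp)$. Uniqueness is obtained there for constant $h\ne0$ and small anisotropy, a regime in which stationary solutions do not depend on $x$. The number of invariant measures and the long time behaviour for non-constant $h$ are left open in \cite{G}. Gussetti, Hofmanov\'a \cite{GHof} later obtained moment bounds for stationary solutions and showed that they do depend on $x$ when $h$ does. Uniqueness is known for finite systems of spins \cite{NP,BBNP} and for the Landau-Lifschitz-Bloch equation with small noise \cite{So}. Exit times are studied in \cite{BGL}, and controllability by low modes in \cite{BHM,MFH}. We know of no uniqueness result for \eqref{LLG} with non-constant $h$.

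The noise has only three components, so the question belongs to the hypoelliptic theory of Hairer, Mattingly \cite{HM08,HM11}. That theory concerns semilinear equations with additive noise. A H\"ormander theorem for semilinear equations with multiplicative noise is due to Gerasimovi\v cs, Hairer \cite{GeH}. For spatially localised white noise, Liu, Xiang, Zhang \cite{LXZ} proved exponential mixing for the Allen-Cahn equation, with additive noise acting on sufficiently many modes. These results do not cover \eqref{LLG}, which is quasilinear and constrained, and whose noise acts in the same way at all points of a level set of $h$.

\paragraph{The main results}
We extend functions on $\bar D$ to $\R$ as even $2L$-periodic functions.

\begin{definition}
The function $h$ is \emph{folded} if its extension has period $2L/n$ for some integer $n\ge2$.
\end{definition}

Thus a folded function consists of $n$ mirror copies of a function on $(0,L/n)$. Constants are folded. Strictly monotone functions are not, and neither is a single bump placed off the centre of $D$. If $h$ is folded, the configurations with the same period form a proper closed set which the noise never leaves.

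\begin{assumption}\label{ass}
The function $h\in C^\infty(\bar D)$ is not folded. Moreover, $A$ is symmetric or the set $\{h=0\}$ has measure zero.
\end{assumption}

\paragraph{Uniqueness and exponential mixing.}
The precise statement is Theorem \ref{thm:main}.

\begin{theorem*}
Under Assumption \ref{ass}, equation \eqref{LLG} has exactly one invariant measure. The semigroup has a spectral gap in a Wasserstein distance, and the law of every solution converges to the invariant measure exponentially fast in the quadratic Wasserstein distance of $H^1$. For all $\lambda_1,\lambda_2,A,b$, the same holds for every $h$ in an open and dense subset of $H^1(D;\R)$.
\end{theorem*}

The proof has four steps.

First, iterated Lie brackets of the drift and the noise produce vector fields on $\Sp$ of arbitrarily high degree. These distinguish two points of a level set of $h$ as soon as $u$ takes different and non-antipodal values there. Such configurations occur because $h$ is not folded. The use of fast oscillations to generate new directions goes back, for PDEs, to Agrachev, Sarychev \cite{AS}.

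Second, we prove irreducibility by minimising suitable functionals over closed invariant sets. The tools are the tangency criterion of Bony \cite{Bony} (see \cite{DF} for stochastic invariance) and a penalisation by the energy in the spirit of Crandall, Lions \cite{CL}. We show that the energy can be minimised with the magnetization pinned at one point. A first integral then identifies the minimiser.

Third, the linearised equation is approximately controllable with positive probability. Here we use the roughness of Brownian paths, as in \cite{HP,FS,GeH}, and unique continuation.

Finally, we couple nearby solutions by shifting the noise, as Kuksin, Nersesyan, Shirikyan \cite{KNS} do for bounded noise. We conclude with the weak Harris argument of Hairer, Mattingly, Scheutzow \cite{HMS}.

\paragraph{Folded noise.}
For folded non-constant $h$, the theorem applies to the configurations which share the symmetries of $h$ (Corollary \ref{cor:folded}). It does not extend to all folded $h$ on the whole state space (Proposition \ref{prop:counter}).

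\begin{proposition*}
Let $h\neq0$ be constant, $\lambda_1\ne0$, and let $A$ be symmetric and not a multiple of the identity. If $\lambda_2$ is small enough, the spectral gap estimate is false.
\end{proposition*}

Some questions remain open. We do not decide whether a folded $h\ne0$ can have two invariant measures, and we do not treat every non-folded $h\in H^1$. We do not consider the noise driven by a real valued Brownian motion, which is also studied in \cite{G} and for which uniqueness can fail.

\paragraph{Organisation of the paper:}
Section \ref{sec:not} fixes the notation and Section \ref{sec:LLG} contains the basic estimates. The brackets are computed in Section \ref{sec:br}. Irreducibility is proved in Section \ref{sec:irr} and the linearised equation is studied in Section \ref{sec:lin}. The main theorem is proved in Section \ref{sec:mix}. Section \ref{sec:fold} deals with folded noise, and the Appendix with unique continuation.

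\section{Notations and setting}\label{sec:not}
\subsection{Frequently used notations.}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the product of $L^2(D)$. The dual of $H^1$ is $H^{-1}$, and $H^2_N$ consists of the $H^2$ functions with null Neumann data. The state space is $\M=H^1(D;\Sp)$ with the $H^1$ topology, and $\wto$ denotes weak convergence. We set $E(u)=\|\px u\|^2$. A subscript $t$ denotes the value at time $t$, and $W_{s,t}=W_t-W_s$. For a continuous cost $d\ge 0$ on $\M\times\M$, we let $\W_d(\nu,\bar\nu)$ be the infimum of $\E\,d(X,\bar X)$ over all couplings of $\nu$ and $\bar\nu$.

At a point $u\in\Sp$, let $\Pi$ be the projection onto the tangent plane, $J=u\times\cdot$ and $c=\lambda_2+\lambda_1J$. The drift of \eqref{LLG} is
\[
F(u)=c\,\tau(u)+f(u),\qquad \tau(u)=\Pi\px^2u=\px^2u+|\px u|^2u,\qquad f(u)=-c\,\Pi g'(u).
\]
Extend $f$ to $\R^3$ as a polynomial. Then the formula
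\begin{equation}\label{ambient}
F(u)=\lambda_2(\px^2u+|\px u|^2u)+\lambda_1\px(u\times\px u)+f(u),
\end{equation}
read weakly with Neumann conditions, defines a polynomial map $H^1\to H^{-1}$.

Let $u\in\M\cap H^2_N$. The function $u\times\px u$ vanishes on $\partial D$, has modulus $|\px u|$ and has derivative $J\tau(u)$. Together with $|\px^2u|^2=|\tau(u)|^2+|\px u|^4$, this gives
\begin{equation}\label{basic}
\|\px u\|\le L\|\tau(u)\|,\qquad \|\px u\|_\infty^2\le2\|\px u\|\,\|\tau(u)\|,\qquad \|\px^2u\|^2\le2\|\tau(u)\|^2+E(u)^3 .
\end{equation}
For $u,\bar u\in\M\cap H^2_N$ and $z=u-\bar u$, an integration by parts in \eqref{ambient} and Young's inequality give
\begin{equation}\label{mono}
\langle z,F(u)-F(\bar u)\rangle\le-\frac{\lambda_2}{2}\|\px z\|^2+C\big(1+\|\px u\|_\infty^2+\|\px\bar u\|_\infty^2\big)\|z\|^2 .
\end{equation}

\subsection{Vector fields.}
A \emph{local field} $Z$ assigns to $u$ a tangent vector $Z(u)(x)$ at $u(x)$, which is a smooth function of $x\in\bar D$, of $u(x)$ and of finitely many derivatives of $u$ at $x$. It is \emph{pointwise} if no derivatives appear. It is \emph{interior} if it vanishes for $x$ outside a compact subset of $D$. A pointwise field $Y$ has a flow $\exp(sY)$ on $\M$. We set
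\[
\Psi^*Z(u)=D\Psi(u)^{-1}Z(\Psi u),\qquad [Y,Z]=DZ[Y]-DY[Z]=\tfrac{\dd}{\dd s}\exp(sY)^*Z\big|_{s=0}.
\]
For $\xi:\bar D\to\R^3$, let $V_\xi(u)=u\times\xi$ and let $Q_\xi=\exp(V_\xi)$ be the corresponding $x$-dependent rotation. The noise fields are $V_j=V_{h\e_j}$, where $\e_1,\e_2,\e_3$ is the standard basis. One has
\begin{equation}\label{so3}
[V_\xi,V_{\bar\xi}]=V_{\xi\times\bar\xi}.
\end{equation}
Let $\theta$ be a smooth real function, $\e\in\R^3$ and $r\in\R$. Differentiating $Q_{r\theta\e}u$ twice in $x$, and using $\Pi(\px u\times\e)=-(\e\cdot u)J\px u$, we find
\begin{equation}\label{gauge}
\begin{gathered}
Q_{r\theta\e}^*(c\tau)(u)=c\tau(u)+r\B_{\theta,\e}(u)+r^2(\theta')^2(\e\cdot u)\,c\,\Pi\e,\\
\B_{\theta,\e}(u):=\theta''c(u\times\e)-2\theta'(\e\cdot u)\,cJ\px u .
\end{gathered}
\end{equation}
In particular, $[V_{\theta\e},F]=\B_{\theta,\e}+\theta[V_\e,f]$.

\subsection{The flow of the noise.}
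For $a\in\R$, let $\mathsf R_t(a)\in SO(3)$ be the flow of $\dd y=a\,y\times\circ\,\dd W$, and put $R_t(x)=\mathsf R_t(h(x))$. We use two standard facts from rough paths theory \cite[Chapters 6 and 8]{FH}. Almost surely, $\mathsf R_t(a)$ is smooth in $a$, and together with its $a$-derivatives it is a path controlled by $W$. Thus
\begin{equation}\label{expand}
R_ty=R_sy+h\,(R_sy)\times W_{s,t}+O(|t-s|^{4/5}),
\end{equation}
in $H^1$, and in every $C^n(\bar D)$ if $h$ is smooth. Moreover, almost surely, for a.e.\ $s$ and all $\xi\in\R^3\setminus\{0\}$,
\begin{equation}\label{rough}
\limsup_{t\downarrow s}\frac{|\xi\cdot W_{s,t}|}{(t-s)^{4/5}}=\infty .
\end{equation}

\section{The stochastic Landau-Lifschitz-Gilbert equation in one dimension}\label{sec:LLG}
We take well-posedness from \cite[Section 3]{G}; see also \cite{BGJ,GHoc}. For $h\in H^1$ and $u_0\in\M$, equation \eqref{LLG} has a pathwise unique solution with paths in $C([0,T];\M)\cap L^2(0,T;H^2_N)$. It is a measurable function of $W$ and defines a Markov transition function $P_t(u_0,\cdot)$. For $h=0$ we obtain the deterministic flow $S_t$. It\^o's formula for $E$, and for the similar functionals used below, follows by projecting onto the first Neumann eigenfunctions and passing to the limit.

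For a deterministic $k\in L^\infty(0,\infty;\R^3)$, the \emph{solution with control $k$} is obtained by replacing $W$ with $W+\int_0^\cdot k$. This makes sense by the Cameron-Martin theorem. The substitution $v=R^{-1}u$, of Doss-Sussmann type (compare \cite{GLT}), removes the noise:
\begin{equation}\label{DS}
\partial_tv=R^{-1}\big(F(u)+h\,u\times k\big).
\end{equation}
In this section the constants are uniform for $h$ in a bounded subset of $H^1$ and $\|k\|_\infty\le1$.

\subsection{A priori bounds.}
It\^o's formula gives
\begin{equation}\label{Ito}
\dd E(u)=\big(-2\langle\tau(u),F(u)+h\,u\times k\rangle+2\|h'\|^2\big)\dd t+\dd M\le\big(C-\lambda_2\|\tau(u)\|^2\big)\dd t+\dd M,
\end{equation}
where $\dd M=2\langle\px u,h'u\times\dd W\rangle$ and $\dd\langle M\rangle\le4\|h'\|^2E(u)\dd t$. Let $u$ be a solution without control and $\bar u$ one with control $k$. The noise preserves $|u-\bar u|$. Hence \eqref{mono} gives, for $s\le t$,
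\begin{equation}\label{stab}
\|u_t-\bar u_t\|\le\big(\|u_s-\bar u_s\|+C(t-s)\|k\|_\infty\big)\exp\Big(C\int_s^t\big(1+\|\px u_r\|^2_\infty+\|\px\bar u_r\|^2_\infty\big)\dd r\Big).
\end{equation}

\begin{lemma}\label{lem:mom}
There are $\beta,\eta>0$, $\alpha\in(0,1]$ and $\kappa<1$ with the following property. Put
\[
\Lambda(u)=e^{\eta E(u)},\qquad\Lambda(u,\bar u)=\Lambda(u)+\Lambda(\bar u),\qquad\rho(u,\bar u)=\|u-\bar u\|^\alpha\Lambda(u,\bar u).
\]
Then for $t\le1$, with or without control,
\begin{equation}\label{exp}
\E\exp\Big(2\eta E(u_t)+\eta\lambda_2e^{-\beta}\int_0^t\|\tau(u_s)\|^2\dd s\Big)\le C\exp\big(2\eta e^{-\beta t}E(u_0)\big).
\end{equation}
For $u,\bar u$ as in \eqref{stab} and $t\le 1$,
\begin{equation}\label{two}
\E\rho(u_t,\bar u_t)\le C_0\big(\|u_0-\bar u_0\|+\|k\|_\infty\big)^\alpha\Lambda(u_0,\bar u_0)^{\kappa_t},\qquad\text{with }\kappa_t\le2,\quad\kappa_1=\kappa .
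\end{equation}
\end{lemma}
\begin{proof}
Take $\beta=\lambda_2/(4L^2)$ and $16\eta L^2\|h'\|^2\le\lambda_2$. Apply \eqref{Ito} to $s\mapsto2\eta e^{\beta(s-t)}E(u_s)$. By \eqref{basic}, a quarter of the dissipation absorbs the term $\beta E$, and another quarter absorbs half the quadratic variation. The exponential supermartingale then gives \eqref{exp}.

Next, raise \eqref{stab} to the power $\alpha$, and use $\|\px u\|_\infty^2\le2L\|\tau(u)\|^2$ and H\"older's inequality with exponents $2,4,4$. For small $\alpha$, Jensen's inequality and \eqref{exp} give \eqref{two} with $\kappa_t=e^{-\beta t}+C\alpha$. Choose $\alpha$ so that $\kappa_1<1$.
\end{proof}

Since $\E\Lambda(u_1)\le C\Lambda(u_0)^{e^{-\beta}}$, there is $C_*$ such that, for all integers $n\ge1$ and all $t\ge0$,
\begin{equation}\label{Lyap}
P_n\Lambda\le\tfrac12\Lambda+\tfrac12C_*,\qquad P_t\Lambda\le C\Lambda,\qquad \E\int_t^{t+1}\|u_s\|_{H^2}^2\dd s\le C\Lambda(u_0).
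\end{equation}
The last bound uses \eqref{basic}. By \eqref{Ito} we also have
\begin{equation}\label{onesided}
\E E(u_t)\le\E E(u_s)+C(t-s),\qquad s\le t .
\end{equation}
Moreover, $\sup_{t\le T}E(u_t)+\int_0^T\|\tau(u_t)\|^2\dd t$ is bounded in probability, uniformly over bounded sets of initial data.

\subsection{Feller property and linearisation.}
\begin{lemma}\label{lem:Feller}
Let $h_n\to h$ in $H^1$, $\|k_n\|_\infty\to0$ and $u^n_0\wto u_0$. Let $u^n$ be the solution with data $(h_n,k_n,u_0^n)$ and $u$ the one with data $(h,0,u_0)$. Then $u^n\to u$ in $L^2(\Omega\times(0,T);H^1)$, and $u^n_{t_n}\to u_t$ in $L^2(\Omega;H^1)$ whenever $t_n\to t>0$. The case $t=0$ is allowed if $u_0^n\to u_0$ strongly. In particular, for open $O\subset\M$, the function $P_t(u_0,O)$ is lower semicontinuous in $(t,u_0,h)$ for these convergences.
\end{lemma}
\begin{proof}
In the equation for $\|u^n-u\|^2$, the noise contributes $2\langle u^n-u,(h_n-h)u\times\circ\,\dd W\rangle$. Both its integrand and its It\^o correction are $O(\|h_n-h\|_\infty)$. So \eqref{mono} and Gronwall's lemma give $\sup_{t\le T}\|u^n_t-u_t\|\to0$ in probability. Interpolation with \eqref{Lyap} proves the first claim.

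Along a subsequence, $\E E(u_s^n)\to\E E(u_s)$ for a.e.\ $s<t$. Applying \eqref{onesided} and letting $s\uparrow t$, we obtain $\limsup\E E(u^n_{t_n})\le\E E(u_t)$. This upgrades weak convergence in $L^2(\Omega;H^1)$ to strong convergence. For $t=0$ take $s=0$.
\end{proof}

The equation linearised along an uncontrolled solution $u$ is
\begin{equation}\label{lin}
\partial_t(R^{-1}z)=R^{-1}\big(DF(u)z+h\,u\times k\big).
\end{equation}
Almost surely $u$ and $R$ belong to $C([0,T];H^1)$. Hence $R^{-1}DF(u)R:H^1\to H^{-1}$ is bounded and satisfies a G\aa rding inequality, uniformly in $t\le T$. By Lions' theorem, for each $z_0\in L^2$ equation \eqref{lin} has a unique solution $z^k$ with
\[
R^{-1}z^k\in L^2(0,T;H^1)\cap H^1(0,T;H^{-1})\subset C([0,T];L^2).
\]
The same holds for the backward adjoint equation.

\begin{lemma}\label{lem:lin}
Let $h_n\to h$ in $H^1$, $u_0^n\wto u_0$ and $r_n\downarrow0$. Suppose that $\bar u^n_0\wto u_0$ and $(\bar u_0^n-u_0^n)/r_n\wto z_0$ in $L^2$. Fix $k\in L^\infty$. Let $u^n$ and $\bar u^n$ be the solutions with coefficient $h_n$ and controls $0$ and $r_nk$. Then $(\bar u^n_T-u^n_T)/r_n\to z^k_T$ in $L^2(D)$, in probability. Moreover, $z^k_t\cdot u_t=0$ for all $t$.
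\end{lemma}
\begin{proof}
Passing to a subsequence, we have almost surely $u^n,\bar u^n\to u$ in $L^2(0,T;H^1)$ and $R^n\to R$ in $C([0,T];H^1)$. Let $N_n$ be the sum of the norms of $u^n$ and $\bar u^n$ in $L^\infty(H^1)\cap L^2(H^2)$. The sequence $N_n$ is bounded in probability. It therefore suffices to prove convergence for a fixed sample point, along any subsequence on which $N_n$ is bounded.

Put $z^n=(\bar u^n-u^n)/r_n$. By \eqref{DS}, it solves the analogue of \eqref{lin} with operator $\int_0^1DF(u^n+\lambda r_nz^n)\dd\lambda$. This operator is bounded uniformly in time and converges to $DF(u)$ in $L^2(0,T;\mathscr L(H^1,H^{-1}))$. By \eqref{mono}, the sequence $(R^n)^{-1}z^n$ is bounded in $L^2(H^1)\cap H^1(H^{-1})$. Its weak limit points solve \eqref{lin}. Thus $z^n\to z^k$ in $L^2((0,T)\times D)$ and $z^n_T\wto z^k_T$. By \eqref{stab} and \eqref{basic},
\[
\|z_T^n\|\le\big(\|z^n_s\|+C(T-s)\big)e^{C\sqrt{T-s}} .
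\]
Integrating over $s$ close to $T$ gives $\limsup\|z_T^n\|\le\|z_T^k\|$, so the convergence is strong. Tangency follows from $(u^n+\bar u^n)\cdot z^n=0$.
\end{proof}

\section{Lie brackets and separated configurations}\label{sec:br}
In Sections \ref{sec:br}--\ref{sec:lin}, Assumption \ref{ass} is in force.

By Sard's theorem there is an open interval $U$ of regular values of $h$, contained in $h(D)$, whose closure avoids $0$, $h(0)$ and $h(L)$. The set $h^{-1}(U)$ is a finite union of intervals, each mapped diffeomorphically onto $U$. We call them branches. After shrinking $U$ finitely many times, the values of $|h'|$ on any two branches, seen as functions of the level, either agree everywhere or differ everywhere.

Let $I$ be a branch on which $|h'|$ is largest. The branches with the same $|h'|$ are $\sigma_0I,\dots,\sigma_mI$, where the $\sigma_j$ are isometries of $\R$, $\sigma_0=\mathrm{id}$, and $h\circ\sigma_j=h$ on $I$. The case $m=0$ is allowed.

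\begin{definition}
A configuration $u\in\M$ is \emph{separated at} $x\in I$ if $u(\sigma_ix)\ne\pm u(\sigma_jx)$ for all $i\ne j$. We denote by $\Sigma$ the open set of configurations which are separated at some $x\in I$.
\end{definition}

\begin{lemma}\label{lem:sep}
For every $u\in\M$ there are $\theta_n\to0$ in $\R^3$ and $t_n\downarrow0$ such that $S_{t_n}Q_{h\theta_n}u$ converges to $u$ in $H^1$ and is separated at all but finitely many $x\in I$.
\end{lemma}
\begin{proof}
Let $i\ne j$. The isometry $\sigma_j\sigma_i^{-1}$ maps a point of $D$ to another point of $D$. So it does not lie in the group generated by the reflections at $0$ and $L$. If it preserved the even function $h$, then $h$ would have a period outside $2L\mathbb Z$ and would be folded. Hence $a:=h(\sigma_ix)-h(\sigma_jx)\ne0$ for some $x\in\R$.

For $w=Q_{h\theta}u$, the relation $w(\sigma_ix)=\pm w(\sigma_jx)$ reads $Q_{a\theta}u(\sigma_ix)=\pm u(\sigma_jx)$. It fails for an open and dense set of $\theta$. We can thus choose $\theta$ arbitrarily small so that none of the functions $w\circ\sigma_i\mp w\circ\sigma_j$, $i\ne j$, vanishes identically on $\R$. By continuity the same holds for $S_tw$ if $t$ is small.

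The extension of $S_tw$ solves on $\R$ a strongly parabolic system with polynomial coefficients. For $t>0$ it is smooth (see the proof of Proposition \ref{prop:dense}). Smooth solutions of analytic parabolic systems are analytic in $x$ \cite{Fr}. So each of the above functions has finitely many zeros in $I$.
\end{proof}

The next lemma is used twice: for normal vectors to invariant sets, and for solutions of the adjoint equation.

\begin{lemma}\label{lem:alg}
Let $\mathcal N$ be a set of pairs $(u,\psi)$, with $u\in\M$ and $\psi\in L^2$ tangent along $u$. Let $\X_0$ be the space of interior pointwise fields $Y$ such that $\langle\psi,Y(u)\rangle=0$ on $\mathcal N$. Let $f_1,f_2,f_3$ be smooth vector fields on $\Sp$. Suppose that for all $\theta=\phi(h)$ with $\phi\in C_c^\infty(U)$, all $l=1,2,3$ and all $Y\in\X_0$,
\[
V_{\theta\e_l}\in\X_0\qquad\text{and}\qquad\big\langle\psi,[\B_{\theta,\e_l}+\theta f_l,Y](u)\big\rangle=0\ \text{ on }\mathcal N .
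\]
Then, for each $(u,\psi)\in\mathcal N$, we have $\psi(\sigma_0x)=\dots=\psi(\sigma_mx)=0$ for a.e.\ $x\in I$ at which $u$ is separated.
\end{lemma}
\begin{proof}
We complexify all fields, extending the scalar product bilinearly. The imaginary unit $\mathrm i$ is distinct from $J$.

\emph{Step 1: a new direction.} Let $y$ be a vector field on $\Sp$ and $n\ge0$. Suppose that $\phi(h)(h')^{2n}y\in\X_0$ for all $\phi\in C_c^\infty(U)$. For $Y=\chi(x)y(u)$, formula \eqref{gauge} gives
\[
[\B_{\theta,\e_l}+\theta f_l,Y]=\theta''\chi\,[cV_{\e_l},y]+2\theta'\chi'(\e_l\cdot u)\,cJy+O\big(|\theta'\chi||\px u|+|\theta\chi|\big).
\]
Fix $\phi$, put $\chi_0=\phi(h)(h')^{2n}$, and take $\phi_1\in C_c^\infty(U)$ equal to $1$ near the support of $\phi$. Choose
\[
\theta=N^{-1}\phi_1(h)\sin(Nh),\qquad\chi=N^{-1}\chi_0\sin(Nh),
\]
and let $N\to\infty$. The error term tends to $0$ in $L^2$. Since $h'\ne0$ on the support of $\chi_0$, we have $\theta''\chi\to-\frac12(h')^2\chi_0$ and $\theta'\chi'\to\frac12(h')^2\chi_0$ weakly-$*$ in $L^\infty$. By linearity, for every $\nu\in\mathbb C^3$,
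\[
\phi(h)(h')^{2n+2}\,T_\nu y\in\X_0,\qquad T_\nu y:=-\tfrac12[cV_\nu,y]+(\nu\cdot u)\,cJy .
\]

\emph{Step 2: iteration.} Let $\nu\cdot\nu=0$, and put $\zeta=\nu\cdot u$ and $X=\Pi\nu=\nu-\zeta u$. Then $V_\nu=JX$ and $cV_\nu=\lambda_2JX-\lambda_1X$. Direct computation gives
\[
X\zeta=-\zeta^2,\qquad(JX)\zeta=0,\qquad[X,JX]=0 .
\]
Let $y_n=\zeta^nc_nX$, where $c_n$ is a real linear combination of $1$ and $J$. Then $[cV_\nu,y_n]=n\lambda_1\zeta y_n$, and so $T_\nu y_n=y_{n+1}$ with
\[
c_{n+1}=\big(\lambda_2J-(1+\tfrac n2)\lambda_1\big)c_n .
\]
We start from $c_0=J$, that is, $y_0=V_\nu$. Since $\lambda_2\ne0$, each $c_n$ is a rotation of the tangent plane multiplied by a number $|c_n|>0$, and it does not depend on $\nu$. By Step 1 and induction, $\phi(h)(h')^{2n}y_n\in\X_0$ for all $n$ and $\phi$. We change variables on each branch. For a.e.\ $a\in U$, all $n$ and all $\nu$ with $\nu\cdot\nu=0$, we obtain
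\begin{equation}\label{level}
\sum_{x'\in h^{-1}(a)}|h'(x')|^{2n-1}\,(\nu\cdot u(x'))^n\;\psi(x')\cdot c_n\Pi\nu=0 .
\end{equation}

\emph{Step 3: conclusion.} Let $u$ be separated at $x\in I$, let \eqref{level} hold for $a=h(x)$, and let $\bar x=\sigma_jx$. Take $\nu=u(\bar x)+\mathrm i\e$, where $\e$ is a unit tangent vector at $u(\bar x)$. Then $|\nu\cdot y|\le1$ for $y\in\Sp$, with equality only on the great circle spanned by $u(\bar x)$ and $\e$. For all but finitely many $\e$, this circle avoids the points $u(\sigma_ix)$, $i\ne j$.

Divide \eqref{level} by $|h'(\bar x)|^{2n-1}|c_n|$, and let $n\to\infty$ along a subsequence on which $c_n/|c_n|$ converges to a rotation $c_\infty$. Every term with $x'\ne\bar x$ tends to $0$, because either $|h'(x')|<|h'(\bar x)|$ or $|\nu\cdot u(x')|<1$. Hence $\psi(\bar x)\cdot c_\infty\e=0$ for all but finitely many $\e$, and $\psi(\bar x)=0$.
\end{proof}

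\section{Irreducibility via a variational argument}\label{sec:irr}
\subsection{Normal vectors to invariant sets.}
A non-empty set $K\subset\R\times\M$, with sections $K_t$, is \emph{invariant} if it has two properties. It is sequentially closed for the weak topology of $H^1$. Moreover, $u_0\in K_t$ implies $u_s\in K_{t+s}$ almost surely, for all $s\ge0$. By the Cameron-Martin theorem, the second property then holds for solutions with a control as well.

A \emph{test functional} is
\[
\Phi(u)=\varepsilon E(u)+\int_D\Theta(x,u(x))\dd x,\qquad\varepsilon>0,
\]
where $\Theta$ is smooth in $u$ and its $u$-derivatives of all orders $\ge 0$ are continuous in $(x,u)$. On $\M\cap H^2_N$ its gradient is $\nabla\Phi=-2\varepsilon\tau+\Pi\nabla_u\Theta$. For $t_0\in\R$, the function $\Phi(u)+(t-t_0)^2$ attains its minimum on $K$. We call any point $(t,u)$ obtained in this way a \emph{minimiser}. We write $Y\Phi$ for the derivative of $\Phi$ along a pointwise field $Y$.

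\begin{lemma}\label{lem:K}
Let $K$ be invariant.
\begin{enumerate}
\item[(i)] At every minimiser, $u\in H^2_N$ and $V_j\Phi(u)=0$ for $j=1,2,3$.
\item[(ii)] A pointwise field $Y$ satisfies $Y\Phi(u)=0$ at all minimisers if and only if its flow preserves every $K_t$. These fields form a Lie algebra $\X$, which contains $V_{\phi(h)\e}$ for all $\e\in\R^3$ and all smooth $\phi$ with $\phi(0)=0$.
\item[(iii)] At every minimiser, $2(t-t_0)+\langle\nabla\Phi(u),F(u)\rangle\ge0$.
\item[(iv)] $S_sK_t\subset K_{t+s}$ for all $s\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $\Gamma(w)=\langle\nabla\Phi(w),F(w)\rangle$ for $w\in H^2_N$, and $\Gamma(w)=-\infty$ otherwise. The function $\Gamma$ equals $-2\varepsilon\lambda_2\|\tau\|^2$ plus an affine function of $\tau\in L^2$ whose coefficients are continuous on $\M$. By \eqref{basic} and weak lower semicontinuity of the norm, $\Gamma$ is upper semicontinuous on $\M$.

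Start the solution at $u$, with a constant control $\theta\in\R^3$. By It\^o's formula, the drift of $\Phi(u_s)+(t+s-t_0)^2$ is
\[
2(t+s-t_0)+\Gamma(u_s)+\frac12\sum_jV_j^2\Phi(u_s)+\sum_j\theta_jV_j\Phi(u_s).
\]
Suppose this is negative at $s=0$. It then stays negative until $(s,u_s)$ leaves a small neighbourhood of $(0,u)$. Stopping at that time and taking expectations contradicts minimality. So the expression is non-negative at $s=0$ for every $\theta$, which proves (i).

(ii) If the flow preserves $K_t$, then $Y\Phi(u)=0$ at minimisers. Conversely, let $w\in K_{t_0}$, $w_s=\exp(sY)w$ and
\[
m(s)=\min_{(t,u)\in K}\big\{\|u-w_s\|^2+\varepsilon E(u)+(t-t_0)^2\big\}.
\]
The function $m$ is Lipschitz. For a.e.\ $s$, with $(t,u)$ a minimiser,
\[
m'(s)\le-2\langle u-w_s,Y(w_s)\rangle=2\langle u-w_s,Y(u)-Y(w_s)\rangle+\varepsilon\,YE(u)\le C(m(s)+\varepsilon).
\]
As $m(0)\le\varepsilon E(w)$, we get $m(s)\le C_s\varepsilon$. When $\varepsilon\to0$, the minimisers therefore stay bounded in $H^1$ and converge weakly to $(t_0,w_s)$. Hence $w_s\in K_{t_0}$. The same applies to $-Y$.

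The first description shows that $\X$ is a vector space. The second shows that $\exp(sY)^*Z\in\X$ for $Y,Z\in\X$. Differentiating in $s$ gives $[Y,Z]\in\X$. By (i) and \eqref{so3}, $\X$ contains $V_{h^n\e}$ for all $n\ge1$. Polynomial approximation of $\phi$ finishes the proof of (ii).

(iii) Let $\phi$ be smooth, with $\phi(0)=0$ and $\phi'=0$ near $h(0)$ and $h(L)$. Put $\bar h=\phi(h)$. Since $h'=0$ a.e.\ on every level set of $h$, we can make $\|h-\bar h\|_{H^1}$ arbitrarily small. By (ii), $Q_{-\bar hW_s}u_s\in K_{t+s}$.

We repeat the argument of (i), with $\theta=0$, for the function $(w,y)\mapsto\Phi(Q_{-\bar hy}w)$ and the process $(u_s,W_s)$. Here $E(Q_{-\bar hy}w)=\|\px w+w\times\omega_y\|^2$, where $\omega_y(x)$ is smooth in $(x,y)$ and vanishes on $\partial D$ because $\bar h'$ does. So the drift has the same form as before and is upper semicontinuous. Its value at $s=0$ gives
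\[
2(t-t_0)+\Gamma(u)+\frac12\sum_jV_{(h-\bar h)\e_j}^2\Phi(u)\ge0 .
\]
The sum is $O(\|h-\bar h\|^2_{H^1})$, and (iii) follows.

(iv) Let $w\in K_{t_0}$ and $w_s=S_sw$. Define $m(s)$ as in (ii), with $t_0+s$ in place of $t_0$. It is absolutely continuous. By (iii), \eqref{mono} and \eqref{basic}, for a.e.\ $s$,
\begin{align*}
m'(s)&\le-2\langle u-w_s,F(w_s)\rangle-2(t-t_0-s)\\
&\le2\langle u-w_s,F(u)-F(w_s)\rangle-2\varepsilon\langle\tau(u),F(u)\rangle\\
&\le C\big(1+\|\px w_s\|_\infty^2+\|\px u\|\,\|\tau(u)\|\big)m-\varepsilon\lambda_2\|\tau(u)\|^2+C\varepsilon .
\end{align*}
Since $\|\px u\|^2\le m/\varepsilon$, Young's inequality shows that $y=m/\varepsilon$ satisfies
\[
y'\le C(1+\|\px w_s\|^2_\infty)y+Cy^3+C,\qquad y(0)\le E(w).
\]
Thus $y$ is bounded on a time interval, with the bound and the interval independent of $\varepsilon$. As in (ii), $w_s\in K_{t_0+s}$ on this interval. The set of such times $s$ is closed, so a continuation argument proves (iv).
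\end{proof}

\begin{corollary}\label{cor:supp}
For $u\in\M$, $\theta\in\R^3$ and $T>0$, the point $S_TQ_{h\theta}u$ lies in the support of $P_T(u,\cdot)$. In particular, $P_t(u,\Sigma)>0$ for some $t\in(0,1)$.
\end{corollary}
\begin{proof}
Let $O$ be open with $P_T(u,O)=0$. By Lemma \ref{lem:Feller} and the Markov property, the set
\[
K=\{(t,w):t\ge T\text{ or }P_{T-t}(w,O)=0\}
\]
is invariant. It contains $(0,u)$. Lemma \ref{lem:K} gives $P_{T-t}(S_tQ_{h\theta}u,O)=0$ for $t<T$. Letting $t\uparrow T$ in Lemma \ref{lem:Feller} shows that $S_TQ_{h\theta}u\notin O$. The last claim follows from Lemma \ref{lem:sep}.
\end{proof}

From now on $K\subset\M$ is a set such that $\R\times K$ is invariant. Minimisers are then the minimum points of test functionals on $K$, and $t=t_0$ in Lemma \ref{lem:K} (iii).

\begin{lemma}\label{lem:normal}
Let $u$ minimise a test functional $\Phi$ on $K$. Then $\psi=\nabla\Phi(u)$ vanishes at $\sigma_0x,\dots,\sigma_mx$ for a.e.\ $x\in I$ at which $u$ is separated.
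\end{lemma}
\begin{proof}
We first recall why $S_tw\to w$ in $H^2$, as $t\to0$ outside a null set, when $w\in\M\cap H^2_N$. By \eqref{mono}, $\|S_sw-w\|\le(1+o(1))s\|F(w)\|$. Then \eqref{stab} gives $\|F(S_tw)\|\le(1+o(1))\|F(w)\|$ for a.e.\ small $t$. Since $F(S_tw)\to F(w)$ in $H^{-1}$, the convergence holds in $L^2$. The claim follows from \eqref{basic}.

Let $Y\in\X$ be interior, $\theta=\phi(h)$ with $\phi\in C_c^\infty(U)$, and $\Psi=Q_{r\theta\e_l}\circ\exp(sY)$. The map $\Psi$ is a bijection of $K$ and of $\M\cap H^2_N$. By Lemma \ref{lem:K}, $\Psi^{-1}S_t\Psi u\in K$. Differentiating $\Phi$ along this curve at $t=0$ gives $\langle\psi,\Psi^*F(u)\rangle\ge0$.

Fix $s$ and write $\ell(Z)=\langle\psi,\exp(sY)^*Z(u)\rangle$. The field $Q_{r\theta\e_l}^*f$ is bounded uniformly in $r$. So \eqref{gauge} yields
\[
r\,\ell(\B_{\theta,\e_l})+r^2\ell\big((\theta')^2(\e_l\cdot u)c\,\Pi\e_l\big)\ge-C\qquad\text{for all }r\in\R .
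\]
The three coefficients of $r^2$ are therefore non-negative. Their sum is zero, because $\sum_l(\e_l\cdot u)\Pi\e_l=\Pi u=0$. Hence they all vanish, and then $\ell(\B_{\theta,\e_l})=0$. Differentiating in $s$ gives $\langle\psi,[\B_{\theta,\e_l},Y](u)\rangle=0$. Now apply Lemma \ref{lem:alg} to the set of all such pairs $(u,\psi)$, with $f_l=0$.
\end{proof}

\subsection{An accessible configuration.}
If $A$ is symmetric, let $p$ be a minimum point of $G$ on $\Sp$. Otherwise, let $p$ be a zero of the vector field $f$ on $\Sp$. We identify $p$ with a constant configuration. In both cases $S_tp=p$.

\begin{proposition}\label{prop:irr}
For every $u\in\M$ and every open $O\ni p$, there is $t>0$ with $P_t(u,O)>0$.
\end{proposition}
\begin{proof}
Suppose that $K=\{u:P_t(u,O)=0\text{ for all }t>0\}$ is not empty. By Lemma \ref{lem:Feller} and the Markov property, $\R\times K$ is invariant. Continuity of the paths gives $p\notin K$. We show that $p\in K$.

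\emph{The case of non-symmetric $A$.} Here $h\ne0$ almost everywhere. We let $\phi$ tend boundedly to the indicator of $\R\setminus\{0\}$ in the identity $\langle\nabla\Phi(u),V_{\phi(h)\e}(u)\rangle=0$. This shows that $V_\e\in\X$. So $K$ is preserved by the constant rotations $Q\in SO(3)$.

Let $u$ minimise $E$ on $K$. Each $Qu$ is also a minimiser, and Lemma \ref{lem:K} (iii) gives
\[
\lambda_2\|\tau(u)\|^2+\langle\tau(u),Q^*f(u)\rangle\le0 .
\]
The average of $Q^*f$ over $SO(3)$ is a rotation invariant vector field on $\Sp$, hence zero. Thus $\tau(u)=0$ and $u$ is constant. Rotating $u$, we get $p\in K$.

\emph{The case of symmetric $A$.} Now $F=-c\nabla\En$. Fix $x_*\in I$. Since $h(x_*)\ne0$ and $K$ is preserved by every $Q_{h\theta}$, the set $K_*=\{u\in K:u(x_*)=p\}$ is not empty. Let $u_*$ minimise $\En$ on $K_*$. We claim that
\begin{equation}\label{crit}
V_\xi\En(u_*)=0\qquad\text{for all smooth }\xi\text{ with }\xi(x_*)=0 .
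\end{equation}

Let us first conclude from \eqref{crit}. Every tangent variation vanishing at $x_*$ has the form $V_\xi(u_*)$ with $\xi\in H^1$ and $\xi(x_*)=0$. So $u_*$ solves $\tau(u)=\Pi\nabla G(u)$ on $[0,x_*]$ and on $[x_*,L]$, with Neumann conditions at $0$ and $L$. On each of these intervals $\frac12|\px u_*|^2-G(u_*)$ is constant. On the first one,
\[
\tfrac12|\px u_*(x_*-)|^2-G(p)=-G(u_*(0))\le-G(p).
\]
Thus $\px u_*(x_*-)=0$, and likewise $\px u_*(x_*+)=0$. Uniqueness for the ordinary differential equation gives $u_*\equiv p$, so $p\in K$.

It remains to prove \eqref{crit}. Note that
\[
V_\xi\En(u)=\int_D\big[\xi'\cdot(\px u\times u)+\nabla G(u)\cdot(u\times\xi)\big]\dd x
\]
is continuous under weak convergence of $u$ and $C^1$ convergence of $\xi$. If \eqref{crit} fails, there are $\xi$ with $\xi(x_*)=0$ and $\|\xi\|_\infty\le1$, and numbers $\gamma>0$ and $T\in(0,1]$, such that
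\begin{equation}\label{descent}
V_\xi\En(Q_{t\xi}u_*)\le-\gamma\qquad\text{for }t\in[0,T].
\end{equation}

\emph{Step 1: a separated path.} By Lemmas \ref{lem:sep} and \ref{lem:K}, there are $u_n\in K$ and $x_n\to x_*$ such that $u_n\to u_*$ in $H^1$ and $u_n$ is separated at $x_n$. We choose smooth $\xi_n\to\xi$ in $C^1$ so that $w^n_t=Q_{t\xi_n}u_n$ is separated at $x_n$ for all $t\in[0,1]$.

To see that this is possible, choose the values $\xi_n(\sigma_jx_n)$ one after the other. Given $y_0\in\Sp$ and a smooth curve $y(t)$ in $\Sp$, the solutions of $Q_{t\theta}y_0=\pm y(t)$ with $0<t<2$ and $|\theta|<2$ form a two dimensional manifold. Indeed, the left-hand side is a submersion in $\theta$. The projection of this manifold to $\theta\in\R^3$ is a null set, which we avoid.

\emph{Step 2: a penalised problem.} Let $\chi_n\ge0$ be a sum of continuous bumps supported in the intervals $\sigma_j[x_n-r_n,x_n+r_n]$, one for each $j$. Put
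\[
\Phi^n_t(u)=\En(u)+\int_D(1+\chi_n)|u-w^n_t|^2\dd x,\qquad m_n(t)=\min_K\Phi^n_t .
\]
The function $m_n$ is Lipschitz and $m_n(0)\le\En(u_n)$. Call $t\in[0,T]$ \emph{good} if $m_n(t)\le\En(u_n)+1/n$.

Minimisers at good times are bounded in $H^1$, hence equicontinuous. Take first $r_n$ small and then the bumps high. We can arrange that every minimiser $v$ at a good time $t$ is separated at each point of $[x_n-r_n,x_n+r_n]$ and satisfies $|v(x_n)-w_t^n(x_n)|\le1/n$.

\emph{Step 3: the minimum decreases.} Consider good times $t_n\to t$ and corresponding minimisers $v_n$, along any subsequence. Write $w_n=w^n_{t_n}$. Since $w_n(x_n)\to p$, all weak limit points of $v_n$ lie in $K_*$. Hence
\begin{equation}\label{lower}
\liminf\En(v_n)\ge\En(u_*).
\end{equation}
As $\En(u_n)\to\En(u_*)$, it follows that $\|v_n-w_n\|\to0$. In particular $v_n\wto Q_{t\xi}u_*$.

By Lemma \ref{lem:normal}, $\psi_n=\nabla\Phi^n_{t_n}(v_n)$ vanishes on the support of $\chi_n$. Outside this support, $F(v_n)=c\,(2\Pi(v_n-w_n)-\psi_n)$. Lemma \ref{lem:K} (iii) then gives
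\[
0\le\langle\psi_n,F(v_n)\rangle\le-\lambda_2\|\psi_n\|^2+C\|\psi_n\|\,\|v_n-w_n\| ,
\]
so $\|\psi_n\|\to0$. The integral in $\Phi^n_t$ does not change if $u$ and $w_t^n$ are rotated together. Therefore
\[
\partial_t\Phi^n_t(v_n)\big|_{t=t_n}=V_{\xi_n}\En(v_n)-\langle\psi_n,V_{\xi_n}(v_n)\rangle ,
\]
and by \eqref{descent} the limit of this quantity is at most $-\gamma$.

Consequently, for large $n$, the upper right derivative of $m_n$ is at most $-\gamma/2$ at every good time. Since $m_n(0)\le\En(u_n)$, all times are then good, and $m_n(T)\le\En(u_n)-\gamma T/2$. This contradicts \eqref{lower} with $t_n=T$.
\end{proof}

\section{Controllability of the linearised equation via rough paths}\label{sec:lin}
\begin{proposition}\label{prop:dense}
Let $u$ solve \eqref{LLG} and let $z^k$ solve \eqref{lin} with a fixed initial datum $z_0$. Suppose that $z^0_t\cdot u_t=0$ for all $t$. Almost surely on the event that $u_t\in\Sigma$ for some $t\in(0,1)$,
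\[
\inf_{k\in L^\infty}\|z^k_1\|=0 .
\]
\end{proposition}
\begin{proof}
Fix a sample point for which \eqref{expand} and \eqref{rough} hold. Let $\psi_1\in L^2$ be orthogonal to the range of the linear map $k\mapsto z_1^k-z_1^0$. We must show that $\langle\psi_1,z^0_1\rangle=0$.

Let $v=R^{-1}u$. Let $\hat\psi=R^{-1}\psi$ solve the backward equation adjoint to \eqref{lin}, with $\psi$ equal to $\psi_1$ at time $1$. Then
\[
\tfrac{\dd}{\dd t}\langle\psi_t,z_t^k\rangle=\langle\psi_t,h\,u_t\times k_t\rangle .
\]
As $z^0_t$ is tangent, it suffices to show that $\Pi\psi_t=0$ for one $t$. Write $\ell_t(Z)=\langle\psi_t,Z(u_t)\rangle$. The orthogonality of $\psi_1$ means that $\ell_t(V_j)=0$ for all $t$ and $j$.

\emph{Step 1: rotations.} For $\xi\in H^1$ we have $\ell_t(V_\xi)=\langle\xi,R_t(\hat\psi_t\times v_t)\rangle$. The path $\hat\psi\times v$ belongs to $H^1(0,1;H^{-1})$, so it is differentiable in $H^{-1}$ at a.e.\ $s$. For such $s$ and $Z=V_\xi$, \eqref{expand} gives
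\begin{equation}\label{ell}
\ell_t(Z)-\ell_s(Z)=\sum_j\ell_s([V_j,Z])\,W^j_{s,t}+O(|t-s|^{4/5}).
\end{equation}
By \eqref{rough} and continuity, $\ell(Z)\equiv0$ implies $\ell([V_j,Z])\equiv0$. Induction with \eqref{so3} gives $\ell(V_{h^n\e})\equiv0$ for $n\ge1$. Hence $\ell(V_{\phi(h)\e})\equiv0$ for all $\phi\in C_c^\infty(U)$.

\emph{Step 2: interior regularity.} By \eqref{DS},
\[
\partial_tv=(\lambda_2+\lambda_1v\times)\px^2v+N(t,x,v,\px v).
\]
Here $N$ is quadratic in $\px v$, smooth in $(x,v)$ and H\"older continuous in $t$. The leading matrix has symmetric part $\lambda_2\,\mathrm{Id}$. Since $v\in L^2(H^2)\cap H^1(L^2)$, the function $v$ is H\"older continuous and $\px v\in L^6_{t,x}$. Thus $N\in L^3_{t,x}$. The interior $L^q$ estimates for parabolic systems give $\px v\in L^q_{\rm loc}$ for all $q<\infty$, and then Schauder estimates apply \cite{LSU}. It follows that $v$, $\partial_tv$ and all their $x$-derivatives are locally H\"older continuous in $(0,1)\times D$. The same holds for $\hat\psi$, which solves a linear system with such coefficients.

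\emph{Step 3: brackets with the drift.} Let $Z$ be an interior local field. By Step 2, $\ell_t(Z)=\langle\hat\psi_t,R_t^*Z(v_t)\rangle$ is a smooth function of $R_t$, whose remaining dependence on $t$ is of class $C^1$. Hence \eqref{ell} holds for all $s\in(0,1)$. The chain rule for rough paths gives
\[
\dd\ell(Z)=\ell([F,Z])\,\dd t+\sum_j\ell([V_j,Z])\circ\dd W^j ,
\]
where the last term is a rough integral with Gubinelli derivatives $\ell([V_i,[V_j,Z]])$.

Let $\mathcal Z$ be the space of interior local fields with $\ell(Z)\equiv0$ on $(0,1)$. By \eqref{ell} and \eqref{rough}, it is stable under $[V_j,\cdot]$. The rough integral therefore vanishes for $Z\in\mathcal Z$, so $\mathcal Z$ is also stable under $[F,\cdot]$. By the Jacobi identity, it is stable under brackets with $[V_{h^n\e},F]$ for $n\ge1$. Let $\theta=\phi(h)$ with $\phi\in C_c^\infty(U)$. Polynomial approximation of $\phi$ in $C^2$ gives, for every pointwise $Y\in\mathcal Z$,
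\[
\ell\big([\B_{\theta,\e}+\theta[V_\e,f],Y]\big)\equiv0 .
\]
So Lemma \ref{lem:alg} applies to the pairs $(u_t,\Pi\psi_t)$, $t\in(0,1)$. Separation is an open condition in $(t,x)$. On the event in the statement, $\Pi\psi$ therefore vanishes near some $(t_0,x_0)\in(0,1)\times D$.

\emph{Step 4: unique continuation.} Differentiating the identity $F(u)\cdot u=0$ along sphere valued variations shows that the linearised operator $\partial_t-D(R^*F)(v)$ maps fields tangent along $v$ to tangent fields. Near any point, we identify tangent fields with complex functions by composing $v$ with a local oriented orthonormal frame on $\Sp$. The operator becomes $\partial_t-(\lambda_2+\mathrm i\lambda_1)\px^2$ plus terms of order at most one in $x$. We test the adjoint equation with tangent fields. By Step 2, the function $\varphi$ representing $\Pi\hat\psi$ satisfies
\[
|\partial_t\varphi+(\lambda_2-\mathrm i\lambda_1)\px^2\varphi|\le C(|\varphi|+|\px\varphi|)
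\]
locally.

Let $x_1\in D$ with $x_1>x_0$, and let $r$ be small. Consider the arcs
\[
x=x_0+s\big(1-(t-t_0)^2/r^2\big),\qquad|t-t_0|\le r,\qquad0\le s\le x_1-x_0 .
\]
The arc with $s=0$ and the endpoints of all arcs lie outside the support of $\Pi\psi$. By Lemma \ref{lem:UC}, there can be no first arc which meets this support. So $\Pi\psi_{t_0}$ vanishes on $(x_0,L)$, and in the same way on $(0,x_0)$.
\end{proof}

\section{Uniqueness of the invariant measure and exponential mixing}\label{sec:mix}
In this section we fix $h_*$ satisfying Assumption \ref{ass}. The coefficient $h$ ranges over a small $H^1$-neighbourhood of $h_*$, on which the constants of Section \ref{sec:LLG} are uniform. For $s,\delta>0$, put
\[
d(u,\bar u)=\min\{1,\ \delta^{-1}\rho(u,\bar u)^s\}.
\]

\subsection{Contraction of nearby configurations.}
\begin{proposition}\label{prop:contr}
There are $s\in(0,\frac12]$, $\delta>0$ and $\vartheta<1$ such that, for all $h$ near $h_*$,
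\begin{equation}\label{contr}
\W_d\big(P_1(u,\cdot),P_1(\bar u,\cdot)\big)\le\vartheta\,d(u,\bar u)\qquad\text{whenever }d(u,\bar u)<1 .
\end{equation}
\end{proposition}
\begin{proof}
Choose $M>2$ with $C_0M^{\kappa-1}\le\frac12$. If $\Lambda(u,\bar u)\ge M$, drive both solutions with the same noise. Then \eqref{two} and Jensen's inequality give \eqref{contr} with constant $2^{-s}$, for every $\delta$.

For $h=h_*$, the function $\sup_{0<t<1}P_t(u,\Sigma)$ is positive by Corollary \ref{cor:supp}. It is weakly lower semicontinuous by Lemma \ref{lem:Feller}. So it is at least some $q\in(0,1)$ on $\{\Lambda\le M\}$. Choose $s$ so small that
\[
\vartheta_0:=(1-q)^{1-s}(C_0M^\kappa)^s<1,
\]
and fix $\vartheta<1$ larger than $\vartheta_0$ and $2^{-s}$.

Suppose that no $\delta$ and no neighbourhood of $h_*$ work. Then there are $h_n\to h_*$, $\delta_n\to0$ and pairs $u_0^n\ne\bar u^n_0$ which violate \eqref{contr} and satisfy $\Lambda(u_0^n,\bar u_0^n)\le M$. Since $d<1$ for these pairs, $r_n=\|\bar u_0^n-u_0^n\|\to0$. Along a subsequence, the hypotheses of Lemma \ref{lem:lin} hold.

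Let $\bar u^{n,k}$ be the solution started at $\bar u^n_0$ with control $r_nk$. By Lemmas \ref{lem:Feller} and \ref{lem:lin},
\[
X_{n,k}:=r_n^{-\alpha}\rho(u_1^n,\bar u_1^{n,k})\longrightarrow X_k:=2\|z_1^k\|^\alpha\Lambda(u_1)\qquad\text{in probability}.
\]
By \eqref{two}, $X_{n,k}$ is bounded in $L^1(\Omega)$ for each $k$. Hence $X_{n,k}^s\to X_k^s$ in $L^1(\Omega)$. Fatou's lemma gives $\E X_0\le C_0M^\kappa$.

Let $k$ range over a countable set of bounded controls which contains $0$ and is dense in $L^2(0,1)$. By Proposition \ref{prop:dense}, $\inf_kX_k=0$ with probability at least $q$. H\"older's inequality then gives $\E\inf_kX_k^s\le\vartheta_0$. So there are finitely many controls $k_i$ with $\E\min_iX^s_{k_i}<\vartheta$. We approximate the index of the minimum by a Lipschitz partition of unity $(\pi_i)$ on $C([0,1];\R^3)$, and obtain
\[
\vartheta_1:=\sum_i\E\big[\pi_i(W)X_{k_i}^s\big]<\vartheta .
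\]

Given $W$, choose the index $i$ with probability $\pi_i(W)$, and drive the second solution with $W+r_n\int_0^\cdot k_i$. The law of this noise has density
\[
\sum_i\pi_i\Big(W-r_n\int_0^\cdot k_i\Big)\exp\Big(r_n\int_0^1k_i\cdot\dd W-\frac{r_n^2}{2}\int_0^1|k_i|^2\dd t\Big)
\]
with respect to the Wiener measure. This density is $1+O(r_n)$ in $L^1$. So the law of the second solution at time $1$ is within $O(r_n)$ of $P_1(\bar u^n_0,\cdot)$ in total variation. As $d\le1$, we get
\[
\W_d\big(P_1(u_0^n,\cdot),P_1(\bar u_0^n,\cdot)\big)\le\delta_n^{-1}r_n^{\alpha s}(\vartheta_1+o(1))+O(r_n).
\]
Since $d(u_0^n,\bar u_0^n)\ge\delta_n^{-1}r_n^{\alpha s}$ and $\alpha s<1$, inequality \eqref{contr} holds for large $n$. This is a contradiction.
\end{proof}

We fix these $s$ and $\delta$. Since $d\le1$, Proposition \ref{prop:contr} shows that $P_1$ does not increase $\W_d$. In particular, \eqref{contr} holds for every $P_n$ with $n\ge1$.

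\subsection{Coupling of distant configurations.}
\begin{proposition}\label{prop:small}
There are $N\in\mathbb N$ and $\epsilon>0$ such that, for all $h$ near $h_*$,
\[
\W_d\big(P_N(u,\cdot),P_N(\bar u,\cdot)\big)\le1-\epsilon\qquad\text{whenever }\Lambda(u,\bar u)\le4C_* .
\]
\end{proposition}
\begin{proof}
Let $O$ be an open ball around $p$ such that $d\le\frac12$ on $O\times O$. First take $h=h_*$, and put
\[
\mathcal T(u)=\{n\ge1:P_n(u,O)>0\}.
\]
By Corollary \ref{cor:supp}, $P_t(p,O)>0$ for all $t\ge0$. By Lemma \ref{lem:Feller}, for each $T$ there is a neighbourhood $O_T$ of $p$ such that $P_t(w,O)>0$ for all $w\in O_T$ and $t\le T$. Proposition \ref{prop:irr}, applied to $O_T$, shows that every $\mathcal T(u)$ contains arbitrarily long runs of consecutive integers.

By lower semicontinuity and weak compactness, there is $n_0$ such that $\mathcal T(w)$ meets $[1,n_0]$ for every $w\in O$. By the Markov property, consecutive elements of any $\mathcal T(\bar u)$ differ by at most $n_0$. Hence $\mathcal T(u)\cap\mathcal T(\bar u)\ne\emptyset$ for all $u,\bar u$.

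We use compactness once more, now with lower semicontinuity in $(u,\bar u,h)$. There are $N$ and $\epsilon$ such that, for $h$ near $h_*$ and $\Lambda(u,\bar u)\le4C_*$, some $n\le N$ satisfies $P_n(u,O)P_n(\bar u,O)\ge2\epsilon$. The independent coupling gives $\W_d\le1-\epsilon$ at time $n$, and this bound persists at time $N$.
\end{proof}

\subsection{The main theorem.}
\begin{theorem}\label{thm:main}
Let $\lambda_1\in\R$, $\lambda_2>0$, $A\in\R^{3\times3}$ and $b\in\R^3$. Let $h_*$ satisfy Assumption \ref{ass}. There are $a\in(0,1]$, $\gamma,\eta,C>0$ and a neighbourhood of $h_*$ in $H^1(D;\R)$ such that the following holds for every $h$ in this neighbourhood.
\begin{enumerate}
\item[(i)] For the cost $d_a(u,\bar u)=\|u-\bar u\|_{L^2}^a$, all $u,\bar u\in\M$ and all $t\ge0$,
\begin{equation}\label{gap}
\W_{d_a}\big(P_t(u,\cdot),P_t(\bar u,\cdot)\big)\le Ce^{-\gamma t}\big(e^{\eta E(u)}+e^{\eta E(\bar u)}\big)\,d_a(u,\bar u).
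\end{equation}
\item[(ii)] There is exactly one invariant probability measure $\mu$ on $\M$. It satisfies $\int(e^{\eta E(u)}+\|u\|_{H^2}^2)\,\mu(\dd u)<\infty$.
\item[(iii)] For every $u_0\in\M$ and $t\ge0$, the infimum of $\E\|X-\bar X\|^2_{H^1}$ over all couplings of $P_t(u_0,\cdot)$ and $\mu$ is at most $Ce^{-\gamma t}e^{\eta E(u_0)}$.
\end{enumerate}
In particular, (i)--(iii) hold, with constants depending on $h$, for all $h$ in an open and dense subset of $H^1(D;\R)$.
\end{theorem}
\begin{proof}
(i) We follow \cite[Theorem 4.8]{HMS}. For $\lambda>0$, put $\tilde d=\big(d\,(1+\lambda\Lambda(\cdot,\cdot))\big)^{1/2}$. The Cauchy-Schwarz inequality and \eqref{Lyap} give, for $n\ge1$,
\begin{equation}\label{CS}
\W_{\tilde d}\big(P_n(u,\cdot),P_n(\bar u,\cdot)\big)^2\le\W_d\big(P_n(u,\cdot),P_n(\bar u,\cdot)\big)\big(1+\tfrac\lambda2\Lambda(u,\bar u)+\lambda C_*\big).
\end{equation}
For $n=N$, the right-hand side is at most $\tilde d(u,\bar u)^2$ multiplied by
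\[
\begin{cases}
\vartheta(1+\lambda C_*)&\text{if }d(u,\bar u)<1,\\
(1-\epsilon)(1+\lambda C_*)&\text{if }d(u,\bar u)=1\text{ and }\Lambda(u,\bar u)\le4C_*,\\
(1+3\lambda C_*)/(1+4\lambda C_*)&\text{if }d(u,\bar u)=1\text{ and }\Lambda(u,\bar u)>4C_* .
\end{cases}
\]
For small $\lambda$ all three factors are less than $1$. So $P_N$ strictly contracts $\W_{\tilde d}$. By \eqref{CS}, each $P_n$ expands it by at most a fixed factor.

Put $a=\alpha s/2$. The $L^2$ distance is bounded on $\M$, so $d_a\le C\tilde d$. For $r\le1$, \eqref{two}, \eqref{Lyap} and $s\le\frac12$ give
\[
\E\,\tilde d(u_r,\bar u_r)\le C\big(\E\rho(u_r,\bar u_r)\big)^{s/2}\big(\E\Lambda(u_r,\bar u_r)\big)^{1/2}\le C\,d_a(u_0,\bar u_0)\Lambda(u_0,\bar u_0).
\]
Writing $t=r+n$ proves \eqref{gap}.

(ii) Existence is proved in \cite{G}. It also follows from Lemma \ref{lem:Feller}, \eqref{Lyap} and the Krylov-Bogoliubov theorem. By \eqref{Lyap} and a truncation, every invariant measure integrates $\Lambda$, and then $\|\cdot\|^2_{H^2}$. It is carried by $H^2_N$. Integrating \eqref{gap} against two invariant measures and letting $t\to\infty$ shows that they coincide.

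(iii) By \eqref{gap}, there are couplings $(X_t,\bar X_t)$ of $P_t(u_0,\cdot)$ and $\mu$ with $\E\|X_t-\bar X_t\|^2\le Ce^{-\gamma t}\Lambda(u_0)$. Put $\Delta_t=\E E(X_t)-\int E\,\dd\mu$. Integration by parts gives
\begin{equation}\label{H1}
\E\|\px(X_t-\bar X_t)\|^2=\Delta_t+2\E\langle X_t-\bar X_t,\px^2\bar X_t\rangle\le\Delta_t+Ce^{-\gamma t/2}\Lambda(u_0).
\end{equation}
For a.e.\ $r$ we have $\Delta_r=-\E\langle X_r-\bar X_r,\px^2(X_r+\bar X_r)\rangle$. Hence, by \eqref{Lyap}, $\int_{t-1}^t|\Delta_r|\dd r\le Ce^{-\gamma t/2}\Lambda(u_0)$ for $t\ge1$. By \eqref{onesided}, $\Delta_t\le\Delta_r+C(t-r)$ for $r\le t$. Averaging over $r\in[t-e^{-\gamma t/4},t]$ gives $\Delta_t\le Ce^{-\gamma t/4}\Lambda(u_0)$. With \eqref{H1}, this proves (iii) for $t\ge1$, after decreasing $\gamma$. For $t\le1$ use \eqref{Lyap}.

Finally, let $h_*$ be a polynomial with $h_*(0)\ne h_*(L)$. It has finitely many zeros, and it is not symmetric about $L/2$. It cannot have period $2L/n$ with $n\ge3$, since a periodic polynomial is constant. So it satisfies Assumption \ref{ass}. These polynomials are dense in $H^1$.
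\end{proof}

\section{On folded noise}\label{sec:fold}
\begin{corollary}\label{cor:folded}
Let $h\in C^\infty(\bar D)$ be non-constant, with minimal period $2L/n$. Suppose that $A$ is symmetric or that $\{h=0\}$ has measure zero. The configurations with period $2L/n$ form a closed set which solutions do not leave, and (i)--(iii) of Theorem \ref{thm:main} hold on this set.
\end{corollary}
\begin{proof}
A solution on $(0,L/n)$, extended by reflections, is a solution on $D$. The restriction of $h$ to $(0,L/n)$ is not folded, so Theorem \ref{thm:main} applies on this interval.
\end{proof}

On the whole state space, perturbations which break the symmetry may grow. We show this with the Fisher information identity for Lyapunov exponents of Bedrossian, Blumenthal, Punshon-Smith \cite{BBP}, which is elementary in our situation.

\begin{proposition}\label{prop:counter}
Let $h\ne0$ be constant, $\lambda_1\ne0$ and $b\in\R^3$. Let $A$ be symmetric and not a multiple of the identity. For all sufficiently small $\lambda_2>0$, there are no $a\in(0,1]$ and $\gamma,\eta,C>0$ for which \eqref{gap} holds.
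\end{proposition}
\begin{proof}
Solutions which start from a constant $y_0\in\Sp$ stay constant in space; call them $y_t$. Put $\omega=\pi/L$ and let $\mathbf n_0$ be a unit tangent vector at $y_0$. The solution of \eqref{lin} with $k=0$ and $z_0=\cos(\omega x)\mathbf n_0$ is $\cos(\omega x)\zeta_t$, where
\[
\dd\zeta=\big(Df(y)\zeta-\omega^2c\,\zeta\big)\dd t+h\,\zeta\times\circ\,\dd W .
\]
Let $\mathbf n=\zeta/|\zeta|$. The pair $(y,\mathbf n)$ is a diffusion on the unit tangent bundle of $\Sp$, which we identify with $SO(3)$. The three noise fields generate all rotations. So the generator is $\frac{h^2}{2}\Delta+\hat f$, where $\Delta$ is a bi-invariant Laplacian and $\hat f$ is a smooth vector field. For every $\lambda_2\ge0$ there is a unique invariant density $\varrho$, and it is smooth and positive. Moreover,
\[
\dd\log|\zeta|=q(y,\mathbf n)\dd t,\qquad q=\mathbf n\cdot Df(y)\mathbf n-\lambda_2\omega^2 .
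\]
Put $\gamma_1=\int q\varrho$.

Let $\lambda_2=0$. Then $f=-\lambda_1J\Pi\nabla G$ is divergence free. So the drift of $(y,\zeta)$ preserves the volume of the tangent bundle. In polar coordinates on the fibres, this reads $\operatorname{div}\hat f=-2q$. Multiplying the equation $\frac{h^2}{2}\Delta\varrho=\operatorname{div}(\varrho\hat f)$ by $\log\varrho$ and integrating, we find
\[
\gamma_1=\frac{h^2}{4}\int\frac{|\nabla\varrho|^2}{\varrho}.
\]
If $\gamma_1=0$, then $\varrho$ is constant and so $q\equiv0$. But $q=\lambda_1(y\times\mathbf n)\cdot A\mathbf n$, which vanishes identically only if $A$ is a multiple of the identity. Thus $\gamma_1>0$. By compactness and uniqueness, the invariant measure depends continuously on $\lambda_2$. Hence $\gamma_1>0$ for small $\lambda_2>0$ as well.

Suppose that \eqref{gap} holds for such a $\lambda_2$. The function $u\mapsto|\int_Du\cos(\omega x)\dd x|^a$ is Lipschitz for $d_a$ and vanishes on constants. Apply \eqref{gap} to $y_0$ and $(y_0+rz_0)/|y_0+rz_0|$, divide by $r^a$ and let $r\to0$. Lemma \ref{lem:lin} and Fatou's lemma give $\E|\zeta_t|^a\le Ce^{-\gamma t}$, uniformly in $(y_0,\mathbf n_0)$. On the other hand, if $(y_0,\mathbf n_0)$ has density $\varrho$, Jensen's inequality gives $\E|\zeta_t|^a\ge e^{a\gamma_1t}$. This is a contradiction.
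\end{proof}

\section{Appendix}
\subsection{Unique continuation.}
The next result is classical. We include a proof, based on an inequality of Tr\`eves, because the leading coefficient is complex.

\begin{lemma}\label{lem:UC}
Let $a\in\mathbb C\setminus\{0\}$ and let $X(t)$ be a smooth real function. Let $\varphi$ be a complex function which, near $(t_1,X(t_1))$, is of class $C^1$ in $t$ and $C^2$ in $x$ and satisfies
\[
|\partial_t\varphi+a\px^2\varphi|\le C(|\varphi|+|\px\varphi|).
\]
If $\varphi=0$ for $x<X(t)$ near this point, then $\varphi=0$ in a neighbourhood of this point.
\end{lemma}
\begin{proof}
Write $\|\phi\|_s^2=\int e^{s(y-1)^2}|\phi|^2\dd y$. For $\mu\in\mathbb C$, the operator $\mathsf a=\partial_y-s(y-1)-\mu$ satisfies $\mathsf a^*\mathsf a-\mathsf a\mathsf a^*=2s$. Applying this to $e^{s(y-1)^2/2}\phi$ gives $\|\phi'-\mu\phi\|_s^2\ge2s\|\phi\|_s^2$ for compactly supported $\phi$. Using this twice,
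\[
\|\phi''-\mu^2\phi\|_s^2\ge2s\|\phi'\pm\mu\phi\|_s^2\ge4s^2\|\phi\|_s^2 .
\]
Since $2\phi'=(\phi'+\mu\phi)+(\phi'-\mu\phi)$, we obtain for $s\ge1$
\[
s\big(\|\phi\|_s^2+\|\phi'\|_s^2\big)\le\|\phi''-\mu^2\phi\|_s^2 .
\]
We take the Fourier transform in $t$. For compactly supported $\phi(t,y)$, it follows that
\begin{equation}\label{Carleman}
s\int\big(\|\phi\|_s^2+\|\partial_y\phi\|_s^2\big)\dd t\le|a|^{-2}\int\|\partial_t\phi+a\partial_y^2\phi\|_s^2\dd t .
\end{equation}

Now use the coordinate $y=x-X(t)+(t-t_1)^2$. The differential inequality keeps its form, and $\varphi$ is supported in $\{y\ge(t-t_1)^2\}$. Let $\delta$ be small and let $\chi(y)$ be a cut-off equal to $1$ for $y\le\delta$ and to $0$ for $y\ge2\delta$. Then $\phi=\chi\varphi$ has compact support. For large $s$, the lower order terms in \eqref{Carleman} are absorbed by the left-hand side. We are left with
\[
\int\|\phi\|_s^2\dd t\le Ce^{s(1-\delta)^2}.
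\]
Letting $s\to\infty$ gives $\varphi=0$ for $y<\delta$.
\end{proof}

\end{document}
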